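\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryD}{Corollary D}
\newtheorem*{conjectureY}{Yau's Conjecture}
\numberwithin{equation}{section}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
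\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Yau's conjecture for stackings and doublings]
{Yau's conjecture for minimal stackings and doublings without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\subset\bS^{n+1}$ be a closed embedded minimal hypersurface, other than an equator, whose first eigenspace is spanned by the coordinate functions. We show that this property, and with it Yau's conjecture $\lambda_1=n$, passes to two classes of embedded minimal hypersurfaces in a thin tube about $M$. The first consists of any number of sheets joined by catenoidal necks. No symmetry is assumed, the number, positions and relative sizes of the necks are unrestricted, and the width of the tube depends on $M$ alone. The second consists of all doublings, with no hypothesis on the necks. For Wiygul's stacked Clifford tori we obtain $\lambda_1=\dots=\lambda_4=2$ and $\lambda_5\to4$, which extends a theorem of Pigazzini and answers his question about the first eigenspace. The main tool is a Picone inequality summed over all pairs of sheets, in which the distance between two sheets serves as the positive solution.
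\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Yau's conjecture}
Write $0=\lambda_0\le\lambda_1\le\cdots$ for the Laplace eigenvalues of a closed manifold, repeated according to multiplicity. On a closed minimal hypersurface of the unit sphere $\bS^{n+1}$ the coordinate functions of $\bR^{n+2}$ are eigenfunctions with eigenvalue $n$ \cite{Takahashi}. Problem 100 of \cite{Yau} is the following.

\begin{conjectureY}
Every closed embedded minimal hypersurface of $\bS^{n+1}$ has $\lambda_1=n$.
\end{conjectureY}

We say that a hypersurface has \emph{property} (Y) if $\lambda_1=n$ and the coordinate functions span the first eigenspace. Except on an equator the coordinate functions are linearly independent, and then
\begin{equation}\label{eq:Y}
\text{(Y) holds if and only if }\lambda_{n+3}>n .
\end{equation}

Choi and Wang \cite{ChoiWang} proved $\lambda_1\ge n/2$; for recent curvature-dependent refinements see \cite{Yu,Zhao}. The conjecture holds for isoparametric hypersurfaces \cite{TangYan}, and Chen \cite{Chen} has proved (Y) whenever the scalar curvature is constant. The Lawson and Karcher--Pinkall--Sterling surfaces satisfy the conjecture \cite{ChoeSoret} and have property (Y) \cite{KusnerMcGrath}. A general proof has been proposed by Zeng (see the references in \cite{Chen}). We do not use it, and we follow the recent literature in regarding the conjecture as open.

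Two papers are closest to this one. Kapouleas and McGrath \cite{KM24} proved (Y) for the side-symmetric doublings of the equatorial two-sphere given by their theorem in \cite{LDG}, and for a family of symmetric doublings of the Clifford torus. Pigazzini \cite{Pig} proved $\lambda_1=2$ for the surfaces of Wiygul \cite{Wiygul}, which consist of $N$ copies of the Clifford torus joined along lattices of necks. His argument uses the reflection group of the construction and the explicit solution of its balancing equations, and it leaves the first eigenspace undetermined. Our aim is to dispense with both the symmetry and the construction.

\subsection{Stackings and doublings}
Fix $n\ge2$ and a closed connected embedded minimal hypersurface $M\subset\bS^{n+1}$, with unit normal $\nu$ and shape operator $A$. Near $M$ we use Fermi coordinates $(x,z)\mapsto\cos z\,x+\sin z\,\nu(x)$. We write $\Pi(x,z)=x$ and $T_\delta=\{|z|\le\delta\}$. The standard catenoid is
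\[
\cC=\{(y,\zeta)\in\bR^n\times\bR:\ |y|\ge1,\ |\zeta|=h(|y|)\},\qquad
h(r)=\int_1^r\frac{ds}{\sqrt{s^{2n-2}-1}} .
\]
Given a point $(p,z_0)$, a scale $\tau>0$ and an isometry $T_pM\cong\bR^n$, put $\Theta(y,\zeta)=(\exp_p(\tau y),z_0+\tau\zeta)$. The image under $\Theta$ of $Z^\delta=\{|y|\le1/\delta,\ |\zeta|\le1/\delta\}$ is called a \emph{$\delta$-cylinder}.

\begin{definition}\label{def:stacking}
A closed embedded minimal hypersurface $\Sigma\subset T_\delta$ is a \emph{$\delta$-stacking over $M$} if there are finitely many pairwise disjoint $\delta$-cylinders $Z_\alpha=\Theta_\alpha(Z^\delta)\subset T_\delta$ such that
\begin{enumerate}
\item[(S1)] $\Theta_\alpha^{-1}(\Sigma\cap Z_\alpha)$ is the part in $Z^\delta$ of the normal graph over $\cC$ of a function of $C^1$ norm at most $\delta$;
\item[(S2)] $|\nabla^\Sigma z|\le2\delta$ on $\Sigma\setminus\bigcup_\alpha Z_\alpha$.
\end{enumerate}
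\end{definition}

Thus $\Sigma$ is nearly parallel to $M$ except at catenoidal necks. The number of sheets is not bounded, and nothing is assumed about the distances between them or about the distribution of the necks. The next notion is essentially that of \cite[Definition 1.1]{LDG}.

\begin{definition}\label{def:doubling}
A closed embedded minimal hypersurface $\Sigma$ is a \emph{doubling of $M$} if it is the union of the graphs of two functions $\phi_1,\phi_2\in C^0(\overline\Omega)\cap C^\infty(\Omega)$, where $\Omega\subset M$ is open with smooth boundary, $\phi_1<\phi_2$ in $\Omega$, and the graphs meet over $\partial\Omega$ along a smooth hypersurface of $\Sigma$.
\end{definition}

\subsection{Results}

\begin{theoremA}
Suppose that $M$ has property {\rm(Y)} and is not an equator. There is $\delta>0$, depending only on $M$, such that every $\delta$-stacking over $M$ has property {\rm(Y)}. In particular it satisfies Yau's conjecture.
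\end{theoremA}

With two sheets, no description of the necks is needed.

\begin{theoremB}
For $M$ as in Theorem A there is $\delta>0$ such that every doubling of $M$ contained in $T_\delta$ has property {\rm(Y)}.
\end{theoremB}

The base may be the Clifford torus, any other non-equatorial example with constant scalar curvature, or a Lawson surface of positive genus. Both theorems follow from a spectral estimate that holds for every base. Let $q=n+|A|^2$ be the potential of the Jacobi operator of $M$, and put
\begin{equation}\label{eq:Lambda}
\Lambda=\sup_{0\le\theta\le1}\Lambda_\theta,\qquad
\Lambda_\theta=\inf_{0\ne w\in H^1(M)}\frac{\int_M\theta|\nabla w|^2+(1-\theta)qw^2}{\int_Mw^2}.
\end{equation}
Then $\min q\le\Lambda\le\max q$, and $\Lambda>n$ unless $M$ is an equator (Lemma \ref{lem:Lambda}).

\begin{theoremC}
For every $M$, every $j\ge1$ and every $\eta>0$ there is $\delta>0$ with the following property. If $\Sigma$ is a $\delta$-stacking over $M$, or a doubling of $M$ contained in $T_\delta$, then
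\[
\min\{\lambda_j(M),\Lambda\}-\eta\ \le\ \lambda_j(\Sigma)\ \le\ \lambda_j(M)+\eta .
\]
\end{theoremC}

The Clifford torus $\bT\subset\bS^3$ has $\Lambda=4$, $\lambda_1=\dots=\lambda_4=2$ and $\lambda_5=\dots=\lambda_8=4$.

\begin{corollaryD}
Fix $N\ge2$ and $k,\ell\ge1$. Let $\Sigma$ be a surface of type $(N,k,\ell,m)$ from \cite{Wiygul}, or more generally a stacked Clifford torus of that type in the sense of \cite[Definition 3.5]{Pig}. For large $m$ the surface $\Sigma$ has property {\rm(Y)}, and $\lambda_j(\Sigma)\to4$ as $m\to\infty$ for $5\le j\le8$.
\end{corollaryD}

This contains the assertion $\lambda_1=2$ of \cite[Theorem A]{Pig} and answers \cite[Problem 8.6]{Pig}. The lower bound $4-o(1)$, proved there for invariant functions, now holds for all functions orthogonal to the constants and the coordinates. We do not recover the rate $O(m^{-1})$ obtained there. Although $\delta$ is independent of $N$, the threshold for $m$ in Corollary D still depends on $N$ through the construction.

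We do not prove the full conjecture, even in a thin tube. For three or more sheets we need (S1), and over an equator Theorem C gives only $\lambda_1\ge n-\eta$.

\subsection{Method}
A function on a stacking is, up to small errors, a list $v_1,\dots,v_N$ of functions on $M$. Their mean is controlled by the spectrum of $M$, so the task is to control their differences. Embeddedness orders the sheets, $\phi_1<\dots<\phi_N$, and each difference $\phi_j-\phi_i$ is a positive solution of an approximate Jacobi equation with sources at the necks. We test the minimal surface equation of the $i$-th sheet with
\[
\psi_i=\sum_{j\ne i}\frac{(v_i-v_j)^2}{\phi_i-\phi_j}
\]
and sum over $i$. By convexity, the terms created at a neck are at most $N$ times the energy which that neck carries. The same factor $N$ appears in the identity $\sum_{i<j}(v_j-v_i)^2=N\sum_i(v_i-\bar v)^2$. The two factors cancel, and this is why no constant depends on $N$. For doublings we use the nonlinear equation up to the fold, by means of an inequality for two planes of arbitrary slopes.

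\subsection{What is used from earlier work}
The test function $v^2/\phi$ is Picone's \cite{Picone}. Viewing the gap between two sheets as a solution of the Jacobi equation with sources underlies linearised doubling \cite{LDG}. The splitting into a mean and a difference appears for two sheets in \cite{KM24}. The observation that balancing makes the chain eigenvalue equal to the Jacobi potential is due to Pigazzini \cite{Pig}, who proves it for Wiygul's configuration by the Perron--Frobenius theorem. Proposition \ref{prop:picone} is a form of that principle with variable coefficients, and the radial part of Lemma \ref{lem:cat} corresponds to his channel inequality. The first identity of Lemma \ref{lem:planes} is classical, see \cite{CollinKrust}. Step 3 of Section \ref{sec:doubling} adapts the idea of Allard's strong constancy lemma \cite{Allard86}. The estimates of \cite{Wiygul} enter only in Corollary D.

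\subsection{Organisation}
Section \ref{sec:prelim} contains preliminaries and the upper bound in Theorem C. Sections \ref{sec:cat}--\ref{sec:picone} prove the lower bound for stackings, and Section \ref{sec:doubling} proves it for doublings. The remaining results are deduced in Section \ref{sec:proofs}, and Section \ref{sec:remarks} discusses the limits of the method.

\begin{convention}
Constants $C$ depend only on $M$ unless stated otherwise. In particular they never depend on the number of sheets or of necks. Integrals over subsets of $M$ are taken with respect to its volume $dx$.
\end{convention}

\section{Preliminaries}\label{sec:prelim}

Put $P=P(x,z)=\cos z\,I-\sin z\,A$ and $J=\det P$. In Fermi coordinates the round metric is $dz^2+g_M(P\cdot,P\cdot)$, and minimality of $M$ gives $J=1-\frac12qz^2+O(z^3)$. The graph of $\phi$ has area element $F(x,\phi,\nabla\phi)\,dx$, where
\[
F(x,z,p)=J\sqrt{1+|P^{-1}p|^2}.
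\]
The graph is minimal exactly when $\dv F_p=F_z$. At $(z,p)=(0,0)$ we have
\begin{equation}\label{eq:hess}
F_{pp}=I,\qquad F_{pz}=0,\qquad F_{zz}=-q .
\end{equation}
On the graph, $F_p\cdot\nabla\psi\,dx=\langle\nabla^\Sigma z,\nabla^\Sigma(\psi\circ\Pi)\rangle\,dA$. Hence the flux of $F_p$ across a hypersurface of $M$ equals the flux of $\nabla^\Sigma z$ across its lift.

On a minimal hypersurface $\Sigma$, the Laplacian of an ambient function is the tangential trace of its Hessian. So for closed $\Sigma\subset T_\delta$,
\begin{equation}\label{eq:tilt}
|\Delta_\Sigma z|\le C,\qquad \int_\Sigma|\nabla z|^2=-\int_\Sigma z\Delta_\Sigma z\le C\delta|\Sigma| .
\end{equation}

\begin{lemma}\label{lem:Lambda}
If $M$ is not an equator, then $\Lambda>n$.
\end{lemma}

\begin{proof}
Otherwise, for every $\theta\in(0,1)$, a minimiser $w_\theta$ in \eqref{eq:Lambda} with $\int w_\theta^2=1$ satisfies
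\[
\theta\int|\nabla w_\theta|^2+(1-\theta)\int|A|^2w_\theta^2\le\theta n .
\]
As $\theta\to0$, a subsequence converges in $L^2$ to some $w$ with $\int w^2=1$ and $|A|w=0$. This is impossible, because $|A|^2$ is real analytic and not identically zero.
\end{proof}

\begin{lemma}\label{lem:upper}
If $\Sigma\subset T_\delta$ are closed minimal hypersurfaces and $\delta\to0$, then $\limsup\lambda_j(\Sigma)\le\lambda_j(M)$ for each $j$.
\end{lemma}

\begin{proof}
For smooth $\psi$ on $M$ we have $\Delta_\Sigma(\psi\circ\Pi)=(\Delta\psi)\circ\Pi+O(\delta+|\nabla^\Sigma z|)$. Integrate this and use \eqref{eq:tilt}. Every weak limit of $\Pi_*(dA/|\Sigma|)$ then annihilates all functions $\Delta\psi$, and so equals $dx/|M|$. Also $|\nabla^\Sigma(\psi\circ\Pi)|\le(1+C\delta)|\nabla\psi|\circ\Pi$. Apply the min-max principle to the lifts of the first $j+1$ eigenfunctions of $M$.
\end{proof}

We shall also use the following standard consequence of the Michael--Simon inequality \cite{MichaelSimon} and Moser iteration. On a closed minimal hypersurface of $\bS^{n+1}$, an eigenfunction satisfies
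\begin{equation}\label{eq:moser}
\sup|u|\le C\|u\|_{L^2},
\end{equation}
where $C$ depends only on $n$ and on upper bounds for the eigenvalue and the area.

\section{The catenoid inequality}\label{sec:cat}

For large $K$ let $\cC_K=\cC\cap\{|y|\le K\}$ and $B_K=\{|y|\le K\}\subset\bR^n$, and put
\[
\kappa=K^{1-n},\qquad \hat h(r)=h(K)-\kappa(K-r),\qquad \epsilon_K=K^{2-n}/h(K).
\]
Then $\epsilon_K\to0$ as $K\to\infty$, and $(1-\epsilon_K)h(K)\le\hat h\le h(K)$ on $[0,K]$. We shall replace $\cC_K$ by the graphs of $\pm\hat h(|y|)$. The lemma says that this does not increase the energy, even after a coupling term is added.

\begin{lemma}\label{lem:cat}
Let $\eta>0$ and let $K$ be sufficiently large. There is a linear map sending $u\in C^1(\cC_K)$ to Lipschitz functions $v_\pm$ on $B_K$, with $v_\pm(y)=u(y,\pm h(K))$ for $|y|=K$, such that
\begin{gather}
\int_{B_K}\Bigl(|\nabla v_+|^2+|\nabla v_-|^2+\frac{(v_+-v_-)^2}{2\hat h(|y|)}\,\frac{(n-1)\kappa}{|y|}\Bigr)\le(1+\eta)\int_{\cC_K}|\nabla u|^2,\label{eq:catE}\\
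\int_{\cC_K}u^2\le(1+\eta)\int_{B_K}(v_+^2+v_-^2)+C_{K,\eta}\int_{\cC_K}|\nabla u|^2.\label{eq:catM}
\end{gather}
\end{lemma}

\begin{proof}
In this proof $o(1)$ refers to $K\to\infty$. The metric of $\cC_K$ is $ds^2+r^2g_{\bS^{n-1}}$, and $d\zeta/ds=r^{1-n}$. Write $u=u_0(s)+u^\perp$, where $u^\perp$ has mean zero on each sphere. The energy splits accordingly as $E=E_0+E^\perp$. Let $c_\pm$ be the values of $u_0$ at the two ends and let $\omega=|\bS^{n-1}|$. Since $\int r^{1-n}ds=2h(K)$, the Cauchy--Schwarz inequality and the Poincar\'e inequality on $\bS^{n-1}$ give
\begin{equation}\label{eq:two}
\frac{\omega(c_+-c_-)^2}{2h(K)}\le E_0,\qquad \int_{\cC_K}\frac{(u^\perp)^2}{r^2}\le E^\perp .
\end{equation}
Let $\chi(r)=\max\{0,\,2\log r/\log K-1\}$ and define
\[
v_\pm(y)=c_\pm+\chi(|y|)\,u^\perp(y,\pm h(|y|)),
\]
the last term being zero for $|y|\le\sqrt K$. On $\{r\ge\sqrt K\}$ the projection to $\bR^n$ distorts the metric by a factor $1+o(1)$, and $|\chi'|\le2/(r\log K)$. So \eqref{eq:two} gives $\int(|\nabla v_+|^2+|\nabla v_-|^2)\le(1+o(1))E^\perp$.

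In the coupling term we may replace $\hat h$ by $h(K)$ at the cost of a factor $1+o(1)$. The weight $(n-1)\kappa/|y|$ is radial and has total mass $\omega$. Thus the radial and nonradial parts of $v_+-v_-$ contribute separately, and the radial part contributes at most $E_0$. Since $\kappa/(h(K)r)\le\epsilon_K/r^2$ for $r\le K$, the nonradial part contributes $O(\epsilon_K)E^\perp$. This proves \eqref{eq:catE}.

Let $c$ be the mean of $u$ over $\cC_K$. The Poincar\'e and trace inequalities on $\cC_K$ bound $\int(u-c)^2$ and $\int(v_\pm-c)^2$ by $C_KE$. As $|\cC_K|=(2+o(1))|B_K|$, \eqref{eq:catM} follows.
\end{proof}

\section{The sheets of a stacking}\label{sec:sheets}

We now replace a stacking by ordered graphs over all of $M$, with each neck recorded as a source. The essential requirement is that a neck gives its two sheets \emph{exactly} opposite sources.

\begin{proposition}\label{prop:model}
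For each $\eta\in(0,1)$ there are $\kappa,\delta\in(0,\eta)$ such that every $\delta$-stacking $\Sigma$ determines the following data:
\begin{itemize}
\item Lipschitz functions $\phi_1<\dots<\phi_N$ on $M$, with $|\phi_i|\le\delta$ and $|\nabla\phi_i|\le\eta$;
\item bounded vector fields $V_i$ and bounded functions $S_i$ on $M$, for $1\le i\le N$;
\item for each neck $\alpha$, a level $k(\alpha)\in\{1,\dots,N-1\}$, a ball $B_\alpha\subset M$ and an integrable function $\fm_\alpha\ge0$ supported in $B_\alpha$.
\end{itemize}
With $\fm^k=\sum_{k(\alpha)=k}\fm_\alpha$ and $\fm^0=\fm^N=0$, these data have the following properties.
\begin{enumerate}
\item[(L1)] $\int_M(V_i\cdot\nabla\psi+S_i\psi)=\int_M\psi\,(\fm^i-\fm^{i-1})$ for all Lipschitz $\psi$.
\item[(L2)] The balls with $k(\alpha)\in\{i-1,i\}$ are pairwise disjoint. Let $\cB_i$ be their union, and evaluate $F_p,F_z$ at $(x,\phi_i,\nabla\phi_i)$. Then
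\[
|V_i-F_p|\le\eta\kappa\,\mathbf 1_{\cB_i},\qquad \delta\,|S_i-F_z|\le\eta\kappa^2\,\mathbf 1_{\cB_i}.
\]
\item[(L3)] Let $k=k(\alpha)$ and $d=\phi_{k+1}-\phi_k$. Almost everywhere on $B_\alpha$,
\[
|\nabla d|\ge\kappa,\qquad \kappa^2\le\fm_\alpha d,\qquad |\phi_j-\phi_i|\ge d\quad\text{for }i\in\{k,k+1\},\ j\notin\{k,k+1\}.
\]
\item[(L4)] There is a linear map sending $u\in C^\infty(\Sigma)$ to Lipschitz functions $v_1,\dots,v_N$ on $M$ such that
\begin{gather*}
\sum_i\int_M|\nabla v_i|^2+\cN(v)\le(1+C\eta)\int_\Sigma|\nabla u|^2,\qquad
\cN(v):=\sum_{k=1}^{N-1}\int_M\frac{(v_{k+1}-v_k)^2}{\phi_{k+1}-\phi_k}\,\fm^k,\\
\int_\Sigma u^2\le(1+C\eta)\sum_i\int_Mv_i^2+\eta\int_\Sigma|\nabla u|^2 .
\end{gather*}
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $K$ so large that Lemma \ref{lem:cat} applies and that $\kappa=K^{1-n}$ and $\epsilon_K$ are much smaller than $\eta$. From now on $o(1)$ refers to $\delta\to0$ with $K$ fixed, uniformly over all necks of all $\delta$-stackings.

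\emph{Step 1: the sheets.} Consider a neck with centre $(p,z_\alpha)$ and scale $\tau$. Since $Z_\alpha\subset T_\delta$, we have $\tau\le\delta^2$. So in the coordinates $(y,\zeta)$ the rescaled ambient metric converges smoothly to the Euclidean one on compact sets. By (S1) and elliptic regularity, the rescaled hypersurface converges smoothly to $\cC$ on compact sets.

Let $\rho$ be the distance from $p$ in $M$ and let $B_\alpha=\{\rho\le K\tau\}$. We call the part of $\Sigma\cap Z_\alpha$ over $B_\alpha$ the \emph{core}. Near $\partial B_\alpha$, the set $\Sigma\cap Z_\alpha$ consists of two graphs. Continue them over $B_\alpha$ by
\[
\phi_\pm=z_\alpha+\tau\bigl(\pm\hat h(|y|)+\chi_\pm(y)\bigr),\qquad \|\chi_\pm\|_{C^1}=o(1),
\]
where $\chi_\pm$ is chosen to match the boundary values. Then $\nabla\phi_\pm=\pm\kappa\nabla\rho+o(1)$.

Replace every core by its two graphs. Each change takes place inside its own cylinder, so the result is a compact embedded Lipschitz hypersurface. By (S1) and (S2) it is locally a graph of slope at most $\eta$, so $\Pi$ makes it a finite covering of $M$. The fibres are ordered by $z$, and hence the covering is a union of global graphs $\phi_1<\dots<\phi_N$.

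Over $B_\alpha$, the only sheets that meet $Z_\alpha$ are $\phi_\pm$. They are therefore consecutive, say $\phi_k$ and $\phi_{k+1}$, and all other sheets satisfy $|\phi_j-z_\alpha|>\tau/\delta$ there. This defines $k(\alpha)$ and gives the first and third inequalities in (L3). Two balls attached to the same sheet are disjoint, because the parts of that sheet above them lie in disjoint cylinders.

\emph{Step 2: the sources.} Outside $\cB_i$ the graph of $\phi_i$ is part of $\Sigma$. There we set $V_i=F_p$ and $S_i=F_z$, so that $\dv V_i=S_i$.

Let $g_\pm$ be the values of $V\cdot\nabla\rho$ on $\partial B_\alpha$ for the upper and lower sheets, taken from outside. On the catenoid $h'/\sqrt{1+h'^2}=r^{1-n}$, so $g_\pm\to\pm\kappa$ smoothly after rescaling. Let $\kappa_\alpha=\kappa+o(1)$ be the mean of $g_+$, and solve the Neumann problems
\[
\Delta G_\pm=S_\pm\ \text{ in }B_\alpha,\qquad \partial_\rho G_\pm=g_\pm\mp\kappa_\alpha\ \text{ on }\partial B_\alpha ,
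\]
where $S_\pm$ are the constants determined by the compatibility condition. Then $S_+=0$, and the divergence theorem on the core gives
\[
S_-|B_\alpha|=\int_{\partial B_\alpha}(g_++g_-)=\int_{\text{core}}\Delta_\Sigma z .
\]
Hence $|S_-|\le C$ by \eqref{eq:tilt}. Schauder estimates on the rescaled ball give $\sup|\nabla G_\pm|=o(1)$.

On $B_\alpha$ we use these constants $S_\pm$ for the two sheets and put
\[
V_\pm=\pm\kappa_\alpha\nabla\rho+\nabla G_\pm,\qquad \fm_\alpha=\kappa_\alpha\Delta\rho=(1+o(1))\frac{(n-1)\kappa}{\rho}.
\]
The normal components of $V_\pm$ match across $\partial B_\alpha$, and $\dv V_\pm=S_\pm\pm\fm_\alpha$. This is (L1).

Since $F_p=p+O(|z||p|+|p|^3)$, on $B_\alpha$ we have $|V_\pm-F_p|\le C\kappa^3+o(1)$ and $|S_\pm-F_z|\le C$. This gives (L2). Finally $d\ge\tau h(K)$ and $\fm_\alpha\ge\kappa/(2K\tau)$, so $\fm_\alpha d\ge\kappa^2/(2\epsilon_K)\ge\kappa^2$. This completes (L3).

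\emph{Step 3: the functions.} Outside $\cB_i$ put $v_i(x)=u(x,\phi_i(x))$. There $\Pi$ distorts the metric by a factor $1+O(\eta)$.

Identify each rescaled core with $\cC_K$ by a diffeomorphism that is $o(1)$-close to the inclusion in $C^1$ and preserves $y$ on the boundary. Use Lemma \ref{lem:cat} to define $v_{k+1}=v_+$ and $v_k=v_-$ on $B_\alpha$. Up to a factor $1+o(1)$, the contribution of $\alpha$ to $\cN(v)$ is $\tau^{n-2}$ times the coupling term in \eqref{eq:catE}, and energies scale by the same power of $\tau$. After scaling, the last constant in \eqref{eq:catM} becomes $C_{K,\eta}\tau^2=o(1)$. Summing over the cores and the rest of $\Sigma$ gives (L4).
\end{proof}

\section{A Picone inequality for ordered sheets}\label{sec:picone}

\begin{proposition}\label{prop:picone}
Assume {\rm(L1)--(L3)}, with $\eta$ small in terms of $M$. Let $v_1,\dots,v_N$ be Lipschitz, and put $\bar v=N^{-1}\sum_iv_i$ and $w_i=v_i-\bar v$. Then
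\[
\sum_i\int_M(q-C\eta)\,w_i^2\ \le\ (1+C\eta)\Bigl(\sum_i\int_M|\nabla w_i|^2+\cN(v)\Bigr).
\]
\end{proposition}

\begin{proof}
For $i\ne j$ put $U_{ij}=v_j-v_i$, $D_{ij}=\phi_j-\phi_i$ and $f_{ij}=U_{ij}/D_{ij}=f_{ji}$. For $i<j$ put $\Phi_{ij}=U_{ij}^2/D_{ij}$. We omit the indices when they are clear. Then
\begin{equation}\label{eq:picone}
\nabla\Phi=2f\nabla U-f^2\nabla D,\qquad \nabla D\cdot\nabla\Phi=|\nabla U|^2-|\nabla U-f\nabla D|^2 .
\end{equation}
With all sums taken over $i<j$, define
\begin{gather*}
\cM=\sum\int U^2,\qquad \cG=\sum\int|\nabla U|^2,\qquad \cR=\sum\int|\nabla U-f\nabla D|^2,\\
\cF=\sum\int f^2|\nabla D|^2,\qquad \cE=\sum\int\kappa^2(\mathbf 1_{\cB_i}+\mathbf 1_{\cB_j})f^2 .
\end{gather*}
Note that $\cF\le2\cG+2\cR$.

\emph{Step 1: the sources.} Apply (L1) with $\psi_i=\sum_{j<i}\Phi_{ji}-\sum_{j>i}\Phi_{ij}$ and sum over $i$. This gives
\begin{equation}\label{eq:sum}
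\sum_{i<j}\int\bigl((V_j-V_i)\cdot\nabla\Phi_{ij}+(S_j-S_i)\Phi_{ij}\bigr)=-\sum_k\int(\psi_{k+1}-\psi_k)\,\fm^k .
\end{equation}
For $c,d>0$ we have $(a+b)^2/(c+d)\le a^2/c+b^2/d$. Hence $\Phi_{il}\le\Phi_{ij}+\Phi_{jl}$ whenever $i<j<l$, and so
\[
\psi_{k+1}-\psi_k=2\Phi_{k,k+1}+\sum_{j<k}(\Phi_{j,k+1}-\Phi_{jk})+\sum_{j>k+1}(\Phi_{kj}-\Phi_{k+1,j})\le N\Phi_{k,k+1}.
\]
The right side of \eqref{eq:sum} is therefore at least $-N\cN(v)$.

\emph{Step 2: linearisation.} Along the segment from $(\phi_i,\nabla\phi_i)$ to $(\phi_j,\nabla\phi_j)$, the Hessian of $F$ in $(z,p)$ is within $O(\eta)$ of \eqref{eq:hess}. With (L2), and $b=\mathbf 1_{\cB_i}+\mathbf 1_{\cB_j}$, we obtain
\begin{align*}
V_j-V_i&=\nabla D+O(\eta)\bigl(D+|\nabla D|+\kappa b\bigr),\\
S_j-S_i&=-qD+O(\eta)\bigl(D+|\nabla D|+\kappa^2b/\delta\bigr).
\end{align*}
Multiply these by $\nabla\Phi$ and by $\Phi=f^2D$ respectively. Since $fD=U$ and $D\le2\delta$, every error term is at most
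\[
C\eta\bigl(U^2+|\nabla U|^2+f^2|\nabla D|^2+\kappa^2bf^2\bigr).
\]
Then \eqref{eq:picone} and Step 1 give
\begin{equation}\label{eq:almost}
\sum_{i<j}\int qU^2+\cR\le\cG+N\cN(v)+C\eta(\cM+\cG+\cF+\cE).
\end{equation}

\emph{Step 3: the errors at the necks.} We claim that $\cE\le C\cF+CN\cN(v)$. By (L2),
\[
\cE=\sum_\alpha\int_{B_\alpha}\kappa^2\sum_{i\in\{k,k+1\}}\ \sum_{j\ne i}f_{ij}^2,\qquad k=k(\alpha).
\]
Work at a point of $B_\alpha$ and write $f_*=f_{k,k+1}$. By (L3), $\kappa^2f_*^2\le\Phi_{k,k+1}\fm_\alpha$.

Let $j\notin\{k,k+1\}$. Since $|\nabla D_{k,k+1}|\ge\kappa$, one index $i\in\{k,k+1\}$ satisfies $|\nabla D_{ij}|\ge\kappa/2$. Call the other index $i'$. By (L3), $|D_{i'j}|\ge D_{k,k+1}$, and hence $|D_{ij}|\le2|D_{i'j}|$. It follows that $|f_{i'j}|\le2|f_{ij}|+|f_*|$. Consequently
\[
\kappa^2(f_{kj}^2+f_{k+1,j}^2)\le C\bigl(f_{kj}^2|\nabla D_{kj}|^2+f_{k+1,j}^2|\nabla D_{k+1,j}|^2+\Phi_{k,k+1}\fm_\alpha\bigr).
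\]
Sum over $j$ and $\alpha$. At a given point of $M$, a given pair of sheets arises from at most two necks, one attached to each sheet. This proves the claim.

\emph{Step 4: conclusion.} Insert the bounds for $\cE$ and $\cF$ into \eqref{eq:almost}. For small $\eta$ the resulting term $C\eta\cR$ is absorbed on the left. Finally use $\sum_{i<j}U_{ij}^2=N\sum_iw_i^2$ and $\sum_{i<j}|\nabla U_{ij}|^2=N\sum_i|\nabla w_i|^2$, and divide by $N$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem C for stackings]
Let $\mu=\min\{\lambda_j(M),\Lambda\}$ and apply Proposition \ref{prop:model} with a small $\eta$. The span of the first $j+1$ eigenfunctions of $\Sigma$ contains some $u\ne0$ for which $\bar v$ is orthogonal to the first $j$ eigenfunctions of $M$.

Put $H=\sum_i\int|\nabla w_i|^2+\cN(v)$. Take a convex combination of Proposition \ref{prop:picone} and the trivial bound $H\ge\sum_i\int|\nabla w_i|^2$. For every $\theta$ this gives
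\[
(1+C\eta)H\ge(\Lambda_\theta-C\eta)\sum_i\int w_i^2 ,
\]
and so the same holds with $\Lambda$ in place of $\Lambda_\theta$. By (L4),
\begin{align*}
(1+C\eta)\int_\Sigma|\nabla u|^2&\ge N\int|\nabla\bar v|^2+H\\
&\ge(\mu-C\eta)\Bigl(N\int\bar v^2+\sum_i\int w_i^2\Bigr)=(\mu-C\eta)\sum_i\int v_i^2 .
\end{align*}
The second inequality of (L4) now gives $\lambda_j(\Sigma)\ge\mu-C\eta$, and $\eta$ is arbitrary.
\end{proof}

\section{Doublings with arbitrary necks}\label{sec:doubling}

For $a_1,a_2\in\bR^n$ put
\begin{gather*}
W_i=\sqrt{1+|a_i|^2},\qquad \xi_i=a_i/W_i,\qquad c_i=1/W_i,\qquad W=W_1+W_2,\\
\beta=\xi_2-\xi_1,\qquad \sigma^2=|\beta|^2+(c_2-c_1)^2,\qquad e_i(\gamma)=W_i\bigl(|\gamma|^2-(\xi_i\cdot\gamma)^2\bigr).
\end{gather*}
Here $e_i(\gamma)$ is the energy per unit projected area, on a plane of slope $a_i$, of a function whose projection has gradient $\gamma$.

\begin{lemma}[Two planes]\label{lem:planes}
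We have $\beta\cdot(a_2-a_1)=\frac12W\sigma^2$. Moreover, for all $\gamma_1,\gamma_2\in\bR^n$,
\[
\bigl(\beta\cdot(\gamma_2-\gamma_1)\bigr)^2\le W\sigma^2\bigl(e_1(\gamma_1)+e_2(\gamma_2)\bigr).
\]
\end{lemma}

\begin{proof}
The vectors $n_i=(\xi_i,c_i)$ are unit vectors, $W_in_i=(a_i,1)$ and $|n_2-n_1|=\sigma$. Thus $n_2\cdot(n_2-n_1)=\sigma^2/2=-n_1\cdot(n_2-n_1)$, which gives
\[
a_2\cdot\beta=\tfrac12W_2\sigma^2-(c_2-c_1),\qquad a_1\cdot\beta=-\tfrac12W_1\sigma^2-(c_2-c_1).
\]
Subtracting proves the identity.

The quadratic form dual to $e_i$ is $e_i^*(\beta)=c_i(|\beta|^2+(a_i\cdot\beta)^2)$. Substitution gives $e_1^*(\beta)=\sigma^2(c_2+W_1\sigma^2/4)$ and $e_2^*(\beta)=\sigma^2(c_1+W_2\sigma^2/4)$. Since $c_1+c_2=Wc_1c_2$,
\[
e_1^*(\beta)+e_2^*(\beta)=W\sigma^2\bigl(c_1c_2+\sigma^2/4\bigr).
\]
Now $\sigma^2\le2+2|\xi_1||\xi_2|-2c_1c_2\le4-4c_1c_2$, because $|\xi_1||\xi_2|+c_1c_2\le1$. So $e_1^*(\beta)+e_2^*(\beta)\le W\sigma^2$, and the Cauchy--Schwarz inequality finishes the proof.
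\end{proof}

\begin{proof}[Proof of the lower bound in Theorem C for doublings]
Suppose that there is a sequence of doublings $\Sigma\subset T_\varepsilon$, with $\varepsilon\to0$ and
\[
\lambda_j(\Sigma)\le\lambda<\min\{\lambda_j(M),\Lambda\}.
\]
We suppress the index of the sequence and pass to subsequences freely. In this proof constants may depend on $j$. A subscript $i\in\{1,2\}$ means evaluation on the graph of $\phi_i$. We use the notation above with $a_i=P_i^{-1}\nabla\phi_i$, and we put $s=|a_1|+|a_2|$. On the $i$-th graph, $dA=J_iW_i\,dx$ and $|\nabla^\Sigma z|=|\xi_i|$.

\emph{Step 1: the flat part.} Since $c_i\ge1-|\xi_i|^2$, \eqref{eq:tilt} gives $|\Sigma|\le2|\Omega|+o(1)$. By the compactness, monotonicity and constancy theorems for stationary integral varifolds \cite{Allard72}, $\Sigma$ converges to a positive integer multiple of $M$. If the multiplicity were one, Allard's regularity theorem would make $\Sigma$ a single graph, which it is not. Hence $|\Sigma|\to2|M|$ and $|\Omega|\to|M|$.

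Let $G=\{x\in\Omega:s(x)\le\varepsilon^{1/4}\}$. By \eqref{eq:tilt}, $|\Omega\setminus G|=O(\varepsilon^{1/2})$. The part of $\Sigma$ over $G$ has area $2|G|+o(1)$, and therefore
\begin{equation}\label{eq:good}
|M\setminus G|\to0,\qquad \int_{\Omega\setminus G}W\to0 .
\end{equation}

For a function $u$ on $\Sigma$ put $U=u_2-u_1$ and $V=u_1+u_2$ on $\Omega$, and extend both by zero to $M$. Choose $u$ in the span of the first $j+1$ eigenfunctions, with $\int_\Sigma u^2=1$ and with $V$ orthogonal to the first $j$ eigenfunctions of $M$. By \eqref{eq:moser}, $|u|\le C$.

With $\gamma_i=P_i^{-1}\nabla u_i$, the energy element is $J_ie_i(\gamma_i)\,dx$. If $E'$ denotes the energy of $u$ over $\Omega\setminus G$, then
\begin{equation}\label{eq:energy}
\lambda\ge\int_\Sigma|\nabla u|^2=\frac12\int_G\bigl(|\nabla V|^2+|\nabla U|^2\bigr)+E'+o(1).
\end{equation}
Also $|\gamma_i|^2\le W_ie_i(\gamma_i)$, so \eqref{eq:good} implies
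\begin{equation}\label{eq:L1}
\int_{\Omega\setminus G}|\nabla u_i|\to0 .
\end{equation}

\emph{Step 2: the Picone inequality.} We show that
\begin{equation}\label{eq:pic2}
\int_MqU^2\le\int_G|\nabla U|^2+2E'+o(1).
\end{equation}
Let $D=\phi_2-\phi_1$, $f=U/D$ and $\Phi=U^2/D$. Put $Q=JP^{-1}$, and let a prime on $Q$ or $J$ denote $\partial_z$. The integrand $F$ is the maximum of $\xi\cdot Qp+cJ$ over unit vectors $(\xi,c)$. So on the $i$-th graph,
\[
F_p=Q_i\xi_i,\qquad F_z=\xi_i\cdot Q_i'\nabla\phi_i+c_iJ_i' .
\]
For each fixed $\Sigma$ the function $u$ extends to a Lipschitz function on the sphere. Hence $f$ is bounded, and $\Phi\to0$ at $\partial\Omega$. Since $F_p$ is bounded, we can test both minimal surface equations with $\Phi$, and no boundary term arises. Subtracting the results gives $\int_\Omega(I_1+I_2+I_3)=0$, where
\begin{align*}
I_1&=\beta\cdot\bigl(Q_1\nabla\Phi+\Phi\,Q_1'\nabla\phi_1\bigr),\\
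I_2&=\xi_2\cdot\bigl((Q_2-Q_1)\nabla\Phi+\Phi\,(Q_2'\nabla\phi_2-Q_1'\nabla\phi_1)\bigr),\\
I_3&=(c_2J_2'-c_1J_1')\,\Phi .
\end{align*}

We estimate these terms using \eqref{eq:picone} and $|f|D=|U|\le C$. Put $\bar s=\min\{s,1\}$, so that $\sigma+|\xi_2|\le C\bar s$. From $Q_1=J_1P_1^{-1}=J_1P_2^{-1}+O(D)$ and Lemma \ref{lem:planes},
\[
I_1=J_1\Bigl(2f\beta\cdot(\gamma_2-\gamma_1)-\tfrac12f^2W\sigma^2\Bigr)+O\bigl(|f|\sigma s+\bar s|\nabla u_2|\bigr).
\]
In $I_2$ the coefficient of $\nabla\phi_i$ is $\pm f^2\bigl(DQ_i'-(Q_2-Q_1)\bigr)=O(f^2D^2)$. Hence
\[
I_2=O\bigl(\bar s(|\nabla U|+s)\bigr).
\]
Since $J'=O(\varepsilon)$ and $J''=-q+O(\varepsilon)$ in $T_\varepsilon$,
\[
I_3=-c_2qU^2+O(\varepsilon+\varepsilon|f|\sigma).
\]
Fix $t\in(0,1)$. The errors containing $f$ satisfy
\[
C|f|\sigma(s+\varepsilon)\le\tfrac t2J_1f^2W\sigma^2+C't^{-1}(s+\varepsilon)^2/W .
\]
By \eqref{eq:good}--\eqref{eq:L1} and $s\le W$, each of
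\[
(s+\varepsilon)^2/W,\qquad \bar s\,(|\nabla u_1|+|\nabla u_2|+s),\qquad (1-c_2)U^2
\]
tends to zero in $L^1(\Omega)$. Maximising the remaining quadratic expression in $f$, we find
\[
\int_MqU^2\le\frac1{1-t}\int_\Omega J_1Y+o(1),\qquad Y=\frac{2\bigl(\beta\cdot(\gamma_2-\gamma_1)\bigr)^2}{W\sigma^2},
\]
with $Y=0$ where $\sigma=0$.

On $G$ we use $Y\le|\gamma_2-\gamma_1|^2$, which holds because $|\beta|\le\sigma$ and $W\ge2$. On $\Omega\setminus G$ we use $Y\le2(e_1(\gamma_1)+e_2(\gamma_2))$, from Lemma \ref{lem:planes}. The energies are bounded and $t$ is arbitrary, so \eqref{eq:pic2} follows.

\emph{Step 3: compactness.} We claim that $U$ and $V$ converge in $L^2(M)$ to functions $U_\infty,V_\infty\in H^1(M)$, whose gradients are the weak $L^2$ limits of $\mathbf 1_G\nabla U$ and $\mathbf 1_G\nabla V$.

The function $U$ vanishes on $\partial\Omega$, so it is bounded in $W^{1,1}(M)\cap L^\infty$. The claim for $U$ follows from Rellich's theorem and \eqref{eq:L1}.

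The function $V$ jumps across $\partial\Omega$, whose measure we do not control, so we use stationarity instead. For a vector field $X$ on $M$ let $\tilde X$ be its lift tangent to the level sets of $z$. Then $\int_\Sigma\dv_\Sigma(u\tilde X)=0$. By \eqref{eq:good}--\eqref{eq:L1} this takes the form
\begin{equation}\label{eq:stat}
\int_MV\dv X+\int_G\nabla V\cdot X=\int_M\bigl(R_0\cdot X+R_1\cdot\nabla X\bigr),\qquad \|R_0\|_{L^1}+\|R_1\|_{L^1}\to0,
\end{equation}
where $R_0,R_1$ do not depend on $X$. Let $\Delta^{-1}$ be the Green operator of $M$ and take $X=\nabla\Delta^{-1}\psi$. This shows that
\[
V-\frac1{|M|}\int_MV=\Delta^{-1}\dv(\mathbf 1_G\nabla V)+(\nabla\Delta^{-1})^*R_0+(\nabla^2\Delta^{-1})^*R_1 .
\]
The first term on the right is bounded in $H^1$, and the second tends to zero in $L^1$. The third is therefore an integrable function. The operators $e^{t\Delta}(\nabla^2\Delta^{-1})^*$, $0<t\le1$, form a bounded family of pseudodifferential operators of order zero, and so are uniformly of weak type $(1,1)$ \cite{Stein}. Letting $t\to0$, we see that the third term has weak $L^1$ norm at most $C\|R_1\|_{L^1}$.

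Thus a subsequence of $V$ converges in measure, and hence in $L^2$ because $V$ is bounded. Passing to the limit in \eqref{eq:stat} identifies the gradient of the limit.

\emph{Step 4: conclusion.} By \eqref{eq:good} and $|u|\le C$ we have $\frac12\int(V_\infty^2+U_\infty^2)=1$. Moreover $V_\infty$ is orthogonal to the first $j$ eigenfunctions of $M$. From \eqref{eq:energy} and \eqref{eq:pic2}, for every $\theta\in[0,1]$,
\[
\lambda\ge\frac12\int|\nabla V_\infty|^2+\frac12\int\bigl(\theta|\nabla U_\infty|^2+(1-\theta)qU_\infty^2\bigr)\ge\min\{\lambda_j(M),\Lambda_\theta\}.
\]
Taking the supremum over $\theta$ contradicts the choice of $\lambda$.
\end{proof}

Together with Lemma \ref{lem:upper} and Section \ref{sec:picone}, this proves Theorem C.

\section{Proofs of Theorems A and B and of Corollary D}\label{sec:proofs}

\begin{proof}[Proof of Theorems A and B]
By \eqref{eq:Y} and Lemma \ref{lem:Lambda}, $\min\{\lambda_{n+3}(M),\Lambda\}>n$. Theorem C with $j=n+3$ gives $\lambda_{n+3}(\Sigma)>n$ for small $\delta$. Also $T_\delta$ contains no equator when $\delta$ is small, since otherwise a limit of equators would lie in $M$. So \eqref{eq:Y} applies to $\Sigma$.
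\end{proof}

\begin{proof}[Proof of Corollary D]
First let $\Sigma$ be one of Wiygul's surfaces. By Theorems A and C, it is enough to show that for each fixed small $\delta$ it is a $\delta$-stacking over $\bT$ once $m$ is large. We use the following facts from \cite[Sections 2--4 and Theorem 6.50]{Wiygul}; see also \cite[Section 3]{Pig}. Here constants depend on $N,k,\ell$.
\begin{enumerate}
\item[(a)] In Fermi coordinates over $\bT$, the initial surface $\Sigma^0$ consists of exact vertical catenoids, cut off at radius $R=1/(10\ell m)$, and of graphs with gradient $O(m^3\tau_1)$. The waist radii $\tau_i$ are comparable to $\tau_1\le e^{-cm^2}$, and all heights are $O(m^2\tau_1)$.
\item[(b)] Necks of the same layer are at distance at least $c/m$ from each other. The centre of each neck lies between the two tori it joins, at vertical distance at least $cm^2\tau_1$ from each.
\item[(c)] $\Sigma$ is the normal graph over $\Sigma^0$ of a function $w$ satisfying
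\[
|w|+\varrho^{-1}|dw|\le C\tau_1(m/\varrho)^\gamma
\]
for a fixed $\gamma\in(0,1)$. The weight satisfies $m\le\varrho\le C/\tau_1$ and $|A_{\Sigma^0}|\le C\varrho$. On a catenoid it is the reciprocal of the distance from the axis.
\end{enumerate}
Place a $\delta$-cylinder of scale $\tau_i$ at the centre of each neck. By (c), $|w|\le C\tau_1$ everywhere. So by (a) and (b), for large $m$ these cylinders are disjoint, they lie in $T_\delta$, and each meets $\Sigma$ only in its own neck.

By (c) again, $|dw|+|w||A_{\Sigma^0}|\to0$ uniformly, and $w/\tau_1\to0$ within distance $2\tau_i/\delta$ of the axis of each catenoid. This gives (S1). On the catenoid, $|\nabla z|=\tau_i/r$ at radius $r$, which is at most $\delta$ outside the cylinder. This gives (S2).

Now let $\Sigma$ be a stacked Clifford torus in the sense of \cite{Pig}, and let $\Sigma'$ be Wiygul's surface of the same type. By \cite[Section 3]{Pig}, up to a factor $1+O(m^{-2})$ in the metric, both are assembled from the same flat perforated tori and from tunnels $[-a,a]\times\bS^1$ with metric
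\[
R^2(\cosh t/\cosh a)^2(dt^2+d\theta^2).
\]
In each layer the half-lengths $a$ for $\Sigma$ and $a'$ for $\Sigma'$ are comparable to $m^2$, and they differ by $O(1)$.

Map $\Sigma$ to $\Sigma'$ by the identity on the tori. On each tunnel, use a translation in $t$ on the two end portions of length $a/2$, and a linear map in $t$ between them. This changes Dirichlet integrals by a factor $1+o(1)$. It also changes the area element by a factor $1+o(1)$, except on the middle portions, whose total area tends to zero on both surfaces. By \eqref{eq:moser} and the min-max principle, applied first to eigenfunctions of $\Sigma'$ and then to those of $\Sigma$, we get $\lambda_j(\Sigma)-\lambda_j(\Sigma')\to0$ for $j\le8$. Now \eqref{eq:Y} finishes the proof.
\end{proof}

\section{The reach of the method}\label{sec:remarks}

\subsection{The threshold $\Lambda$}
The minimum with $\Lambda$ in Theorem C cannot be removed, and for the Clifford torus the value $4$ is optimal. By \cite[Theorem A]{Pig}, Wiygul's surfaces carry an invariant eigenfunction with eigenvalue $4+o(1)$. For large $m$, the lifts of the eight eigenfunctions of $\bT$ with eigenvalues $2$ and $4$ average to zero over the symmetry group. They are therefore orthogonal to all invariant functions, both in $L^2$ and in energy. It follows that $\lambda_9(\Sigma)\le4+o(1)$, whereas $\lambda_9(\bT)=8$.

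\subsection{What remains open}
The natural local form of Yau's conjecture would remove Definitions \ref{def:stacking} and \ref{def:doubling} altogether.

\begin{problem}
Suppose that $M$ has property (Y). Does every closed embedded minimal hypersurface in a sufficiently thin tube about $M$ have property (Y)?
\end{problem}

We have not been able to settle this, for two reasons. First, with three or more sheets, the test function $\psi_i$ of one sheet jumps above the fold along which two other sheets merge. Condition (S1) lets us fill in the fold with a controlled error, and we know no substitute for it in general. Second, over an equator $\Lambda=n$, and the height function accounts for a difference mode with eigenvalue exactly $n$. An inequality with a small error cannot then decide whether a further mode lies slightly above or slightly below $n$.

\end{document}
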